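\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\causal}{\mathsf{causal}}
\newcommand{\fin}[1]{\bar{#1}}

\begin{document}

\title{Companions, Chains and Meets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The companion of a functor is its final distributive law. Pous and
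  Rot proved that the codensity monad of the final sequence is the
  companion, provided that it exists and the functor preserves it;
  their theorem applies more generally to pairs of functors. We give a
  simpler proof of the general theorem. The morphisms between
  corresponding stages of two final sequences form a poset, on which a
  distributive law acts as a monotone function. Iterating this
  function produces the required natural transformation. Its
  naturality, originally proved by transfinite induction with nested
  case distinctions, becomes the fact that a larger set has a smaller
  meet. The same poset gives a short proof of the characterisation by
  causal operations, with one continuity hypothesis removed.
\end{abstract}

\maketitle

\section{Introduction}

Up-to techniques shorten coinductive proofs, and most of them can be
gathered into a single one. For a monotone function $b$ on a complete
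lattice this is the \emph{companion}, the greatest monotone $t$ with
$t\circ b\leq b\circ t$~\cite{HNDV13,Pous16}. As shown by Parrow and
Weber~\cite{PW16}, it can be read off from the final sequence of $b$:
\begin{equation}\label{eq:lattice}
  t(x)=\bigwedge_{x\leq b_j} b_j\,,
  \qquad\text{where}\qquad
  b_j=\bigwedge_{i<j} b(b_i)\,.
\end{equation}
We have written the final sequence with one clause for all ordinals
$j$. In this form it is visibly decreasing, since the set whose meet
is taken grows with $j$.

Pous and Rot~\cite{PR17,PR19} carried this description over to
categories. Given endofunctors $A$ and $B$, they call companion the
final natural transformation of shape $FA\Rightarrow BF$. Their main
theorem~\cite[Theorem~6.3]{PR19} is the following.
\begin{quote}\itshape
  If the final sequence of $B$ has a right Kan extension along the
  final sequence of $A$, and $B$ preserves it, then this extension
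  carries the companion of $(A,B)$.
\end{quote}
The difficulty is to turn each $\lambda\colon FA\Rightarrow BF$ into a
natural family of morphisms $\alpha_i\colon FA_i\to B_i$ between the
stages of the two final sequences. In~\cite{PR19}, $\alpha$ is defined
by cases. Its naturality squares, one for each pair $i<j$, are then
verified by transfinite induction, with cases on $j$ and further cases
on $i$.

\medskip

We show that this verification can be dropped. To see why, consider
streams: $AX=BX=\mathbb{R}\times X$ and $FX=X^2$. For finite $n$, a
map $FA_n\to B_n$ is a binary operation on lists of length $n$. Place
an operation below an operation on shorter lists when the two commute
with truncation. The distributive law that defines pointwise addition
turns an operation $a$ on lists of length $n$ into one on lists of
length $n+1$: add the heads, and apply $a$ to the tails. This is a
monotone function. Its final sequence consists of addition on lists of
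length $0,1,2,\dots$, followed by their meet, addition on streams.

The general situation is the same (Section~\ref{sec:companion}). The
family $\alpha$ is the final sequence of a monotone function, in the
sense of~\eqref{eq:lattice}, and \emph{it is natural because it is
decreasing}. The resulting proof takes about a page and relies only on
the definitions, which are given in Section~\ref{sec:prelim}.

\medskip

The second key theorem of~\cite{PR19} describes the Kan extension on
$\Set$ through causal operations. We derive it from the same order in
Section~\ref{sec:causal}, and obtain the companion of polynomial
functors. Section~\ref{sec:rw} compares the proofs with earlier ones,
and Section~\ref{sec:fw} points to what they leave untouched.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A\colon\A\to\A$ and $B\colon\C\to\C$ are endofunctors on
complete categories.

\subsection{Final sequence}

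The \emph{final sequence} $\fin B\colon\Ord^\op\to\C$ has objects
$B_i$ and morphisms $B_{j,i}\colon B_j\to B_i$ for
$i\leq j$~\cite{Adamek74,Barr93}. It satisfies
\begin{equation}\label{eq:succ}
  B_{i+1}=BB_i\,,\qquad B_{j+1,i+1}=BB_{j,i}\,,
\end{equation}
the object $B_0$ is final, and ${(B_{j,i})}_{i<j}$ is a limit cone at
each limit ordinal $j$. We use the last two conditions in the
following form:
\begin{equation}\label{eq:sup}
  {(B_{j,i})}_{i\in I}\text{ is a limit cone, for every set $I$ of
    ordinals with supremum $j$.}
\end{equation}
This is trivial when $j\in I$; otherwise $I$ is empty or cofinal in
the limit ordinal $j$. The final sequence $\fin A$ is defined
likewise.

\subsection{Distributive laws and right Kan extensions}

A \emph{distributive law} $(F,\lambda)$ consists of a functor
$F\colon\A\to\C$ and a natural transformation
$\lambda\colon FA\Rightarrow BF$. These form a category $\DL(A,B)$,
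whose morphisms $(F,\lambda)\to(G,\rho)$ are the
$\kappa\colon F\Rightarrow G$ with
$\rho\circ\kappa A=B\kappa\circ\lambda$. A final object of $\DL(A,B)$
is called the \emph{companion} of $(A,B)$.

Let $T\colon\A\to\C$ and $\epsilon\colon T\fin A\Rightarrow\fin B$.
The pair $(T,\epsilon)$ is a \emph{right Kan extension} of $\fin B$
along $\fin A$ if, for every $H\colon\A\to\C$, the assignment
\begin{equation}\label{eq:kan}
  (\kappa\colon H\Rightarrow T)\quad\longmapsto\quad
  (\epsilon\circ\kappa\fin A\colon H\fin A\Rightarrow\fin B)
\end{equation}
is bijective. The functor $B$ \emph{preserves} it if, for every $H$,
the same holds for
\begin{equation}\label{eq:pres}
  (\gamma\colon H\Rightarrow BT)\quad\longmapsto\quad
  (B\epsilon\circ\gamma\fin A\colon H\fin A\Rightarrow B\fin B)\,.
\end{equation}
We assume neither that the Kan extension is pointwise nor that the
final sequences stabilise.

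\section{Constructing the companion via meets}\label{sec:companion}

Fix a functor $F\colon\A\to\C$. We begin by ordering all potential
components of natural transformations $F\fin A\Rightarrow\fin B$.

\begin{definition}
  An \emph{approximant} is an ordinal $i$, its \emph{level}, together
  with a morphism $a\colon FA_i\to B_i$. For $a$ of level $i$ and $a'$
  of level $j$, we write $a'\leq a$ if $i\leq j$ and this square
  commutes:
  \[
  \xymatrix{
    FA_j \ar[r]^{a'} \ar[d]_{FA_{j,i}} & B_j \ar[d]^{B_{j,i}} \\
    FA_i \ar[r]_{a} & B_i
  }
  \]
\end{definition}

Such squares paste, and two approximants of the same level are
comparable exactly when they are equal. So approximants form a (large)
poset. A natural transformation $\alpha\colon F\fin A\Rightarrow\fin B$
is, by definition, a decreasing sequence in this poset with each
$\alpha_i$ of level $i$. By a \emph{chain} we mean a totally ordered
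set of approximants, possibly empty.

\begin{lemma}\label{lm:meet}
  Every chain has a meet, whose level is the supremum of the levels in
  the chain.
\end{lemma}
\begin{proof}
  Write the chain as $\{a_i\mid i\in I\}$ with $a_i$ of level $i$, and
  let $j=\sup I$. Since the $a_i$ are pairwise comparable, the
  morphisms $a_i\circ FA_{j,i}$ form a cone. By~\eqref{eq:sup} there
  is $m\colon FA_j\to B_j$ with $B_{j,i}\circ m=a_i\circ FA_{j,i}$,
  that is $m\leq a_i$, for all $i\in I$. Any lower bound $m'$ has some
  level $k\geq j$, and
  \[
    B_{j,i}\circ(B_{k,j}\circ m')=a_i\circ FA_{k,i}
    =B_{j,i}\circ(m\circ FA_{k,j})\qquad(i\in I)\,.
  \]
  Cancelling the limit cone~\eqref{eq:sup} gives $m'\leq m$.
\end{proof}

Thus monotone functions on approximants can be iterated as
in~\eqref{eq:lattice}.

\begin{lemma}\label{lm:iterate}
  Given $\lambda\colon FA\Rightarrow BF$, exactly one natural
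  transformation $\alpha\colon F\fin A\Rightarrow\fin B$ satisfies
  $\alpha_{i+1}=B\alpha_i\circ\lambda_{A_i}$ for all $i$.
\end{lemma}
\begin{proof}
  For $a$ of level $i$, let $\ell(a)=Ba\circ\lambda_{A_i}$, of level
  $i+1$. If $a'\leq a$ with $a'$ of level $j$, then by naturality of
  $\lambda$,
  \[
    BB_{j,i}\circ Ba'\circ\lambda_{A_j}
    =Ba\circ BFA_{j,i}\circ\lambda_{A_j}
    =Ba\circ\lambda_{A_i}\circ FAA_{j,i}\,.
  \]
  By~\eqref{eq:succ} this reads $\ell(a')\leq\ell(a)$, so $\ell$ is
  monotone. Define recursively
  \begin{equation}\label{eq:alpha}
    \alpha_j=\bigwedge_{i<j}\ell(\alpha_i)\,.
  \end{equation}
  As far as it is defined, this sequence decreases, its terms being
  meets of larger and larger sets. Hence the $\ell(\alpha_i)$ with
  $i<j$ form a chain, and by Lemma~\ref{lm:meet} the next term
  $\alpha_j$ exists and has level $\sup_{i<j}(i+1)=j$. So $\alpha$ is
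  a natural transformation. Moreover $\alpha_{i+1}=\ell(\alpha_i)$,
  the least element of the chain that defines it.

  If $\beta$ is natural and $\beta_{i+1}=\ell(\beta_i)$ for all $i$,
  then $\beta_j\leq\bigwedge_{i<j}\ell(\beta_i)$. Both sides have
  level $j$, so they are equal. Thus $\beta$ obeys the
  recursion~\eqref{eq:alpha}, and $\beta=\alpha$.
\end{proof}

The theorem follows by transposition along~\eqref{eq:kan}
and~\eqref{eq:pres}, as in~\cite{PR19}.

\begin{theorem}[Pous and Rot]\label{thm:main}
  Let $(T,\epsilon)$ be a right Kan extension of $\fin B$ along
  $\fin A$, preserved by $B$. Then $(T,\tau)$ is the companion of
  $(A,B)$, for some $\tau\colon TA\Rightarrow BT$.
\end{theorem}
\begin{proof}
  By~\eqref{eq:succ}, the morphisms $\epsilon_{i+1}$ form a natural
  transformation $TA\fin A\Rightarrow B\fin B$. So~\eqref{eq:pres}
  provides $\tau\colon TA\Rightarrow BT$ with
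  \begin{equation}\label{eq:tau}
    B\epsilon_i\circ\tau_{A_i}=\epsilon_{i+1}\,.
  \end{equation}
  Let $(F,\lambda)$ be a distributive law. For any
  $\kappa\colon F\Rightarrow T$, putting
  $\alpha=\epsilon\circ\kappa\fin A$, we have
  \[
    B\epsilon_i\circ{(\tau\circ\kappa A)}_{A_i}=\alpha_{i+1}\,,
    \qquad
    B\epsilon_i\circ{(B\kappa\circ\lambda)}_{A_i}
    =B\alpha_i\circ\lambda_{A_i}\,.
  \]
  As~\eqref{eq:pres} is injective, $\kappa$ is a morphism
  $(F,\lambda)\to(T,\tau)$ iff the right-hand sides agree for all $i$.
  This holds for exactly one $\alpha$ by Lemma~\ref{lm:iterate}, hence
  for exactly one $\kappa$ by~\eqref{eq:kan}.
\end{proof}

This completes the proof of the main theorem. When $A=B$, the functor
$T$ is the \emph{codensity monad} of $\fin B$, with unit and
multiplication determined by $\epsilon_i\circ\eta_{B_i}=\id$ and
$\epsilon_i\circ\mu_{B_i}=\epsilon_i\circ T\epsilon_i$. For
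completeness, we check that $\tau$ respects them
(cf.~\cite[Theorem~6.4]{PR19}).

\begin{proposition}\label{prop:monad}
  If $A=B$ in Theorem~\ref{thm:main}, then $\tau\circ\eta B=B\eta$ and
  $\tau\circ\mu B=B\mu\circ\tau T\circ T\tau$.
\end{proposition}
\begin{proof}
  Apply the injection~\eqref{eq:pres} and use~\eqref{eq:tau}. Both
  sides of the first equation become the identity. At $i$, the
  left-hand side of the second becomes
  $\epsilon_{i+1}\circ T\epsilon_{i+1}$, and its right-hand side
  becomes
  \[
    B\epsilon_i\circ BT\epsilon_i\circ\tau_{TB_i}\circ T\tau_{B_i}
    =B\epsilon_i\circ\tau_{B_i}\circ T(B\epsilon_i\circ\tau_{B_i})
    =\epsilon_{i+1}\circ T\epsilon_{i+1}\,.\qedhere
  \]
\end{proof}

\begin{remark}
  The iteration~\eqref{eq:alpha} works for any monotone $\ell$ that
  raises levels by one. This covers abstract GSOS specifications
  $\lambda\colon F(B\times\Id)\Rightarrow BF^*$, with $F^*$ the free
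  monad on $F$, for which~\cite[Lemma~10.1]{PR19} adapts the
  transfinite induction. Take
  $\ell(a)=Ba^*\circ\lambda_{B_i}\circ F\langle\id,B_{i+1,i}\rangle$,
  where $a^*$ is the $F^*$-algebra extending $a$. This function is
  monotone because $\lambda$ is natural, $\fin B$ is a functor, and
  morphisms of $F$-algebras are morphisms of the extended algebras.
\end{remark}

\section{Causality via approximants}\label{sec:causal}

In this section $\A=\C=\Set$, and $B$ is \emph{$\omega$-continuous}:
it preserves limits of $\omega^\op$-chains. The functor $A$ is
arbitrary, whereas~\cite[Theorems~8.6 and~8.8]{PR19} take it to be
$\omega$-continuous as well. We need two elementary facts.
\begin{enumerate}
\item[(a)] \emph{$B_{i,\omega}$ is invertible for $i\geq\omega$.}
  Continuity makes $B_{\omega+1,\omega}$ invertible. The property then
  passes to successors, as
  $B_{i+1,\omega}=B_{\omega+1,\omega}\circ BB_{i,\omega}$, and to
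  limits by~\eqref{eq:sup}.
\item[(b)] \emph{$A_{\omega,i}$ has a section for $0<i<\omega$.} If
  $A_1$ is empty, so are $A_i$ and $A_\omega$. Otherwise $A_{1,0}$ has
  a section, hence so does every $A_{n+1,n}=A^nA_{1,0}$, and these
  sections extend each element of $A_i$ to an element of the limit
  $A_\omega$.
\end{enumerate}

\begin{definition}[{\cite[Definition~8.1]{PR19}}]
  Given a set $X$, a map $\varphi\colon A_\omega^X\to B_\omega$ is a
  \emph{causal function} if, for all $i<\omega$ and
  $f,g\colon X\to A_\omega$,
  \[
    A_{\omega,i}\circ f=A_{\omega,i}\circ g
    \quad\text{implies}\quad
    B_{\omega,i}(\varphi(f))=B_{\omega,i}(\varphi(g))\,.
  \]
  A map $a\colon FA_\omega\to B_\omega$ is a \emph{causal operation}
  if, for all $X$, $i$, $f$ and $g$, the same premise implies
  $B_{\omega,i}\circ a\circ Ff=B_{\omega,i}\circ a\circ Fg$.
\end{definition}

Causal operations $(F,a)$ form a category $\causal(A,B)$, whose
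morphisms $(F,a)\to(G,a')$ are the $\kappa\colon F\Rightarrow G$ with
$a'\circ\kappa_{A_\omega}=a$. Similarly, pairs
$(F,\alpha\colon F\fin A\Rightarrow\fin B)$ form a category
$\K(\fin A,\fin B)$, whose morphisms $(F,\alpha)\to(G,\beta)$ are the
$\kappa$ with $\beta\circ\kappa\fin A=\alpha$. By~\eqref{eq:kan}, its
final objects are the right Kan extensions.

\begin{theorem}\label{thm:causal}
  Evaluation at $\omega$ is an isomorphism of categories from
  $\K(\fin A,\fin B)$ to $\causal(A,B)$.
\end{theorem}
\begin{proof}
  If $\alpha$ is natural then
  $B_{\omega,i}\circ\alpha_\omega\circ Ff
   =\alpha_i\circ F(A_{\omega,i}\circ f)$, so $\alpha_\omega$ is causal.

  Conversely, view a causal operation $a$ as an approximant of level
  $\omega$. At each level $i$, exactly one approximant $a_i$ is
  comparable with $a$. For $i=0$ this holds as $B_0$ is final, and for
  $i\geq\omega$ by~(a). For the other $i$, let $s$ be a section of
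  $A_{\omega,i}$. Causality for $f=\id$ and $g=s\circ A_{\omega,i}$
  says that $a\leq B_{\omega,i}\circ a\circ Fs$, and uniqueness holds
  because $FA_{\omega,i}$ is a split epi.

  So $(a_i)$ is the only candidate for a natural transformation with
  component $a$ at $\omega$. To see that it decreases, let $i<j$. If
  $i\leq\omega\leq j$ then $a_j\leq a\leq a_i$. Otherwise
  $B_{j,i}\circ a_j$ and $a_i\circ FA_{j,i}$ are equal because they
  agree after composition with the epi $FA_{\omega,j}$ (if $j<\omega$)
  or with the iso $B_{i,\omega}$ (if $\omega<i$).

  Evaluation is thus bijective on objects. In particular,
  $\beta\circ\kappa\fin A$ and $\alpha$ are equal iff they agree at
  $\omega$, so the morphisms of the two categories are the same.
\end{proof}

Write $TX$ for the set of causal functions $A_\omega^X\to B_\omega$.
This is a functor, with $Th(\varphi)(f)=\varphi(f\circ h)$.

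\begin{corollary}\label{cor:functions}
  The functor $T$ is a right Kan extension of $\fin B$ along $\fin A$,
  with $\epsilon_\omega(\varphi)=\varphi(\id_{A_\omega})$.
\end{corollary}
\begin{proof}
  We show that $(T,\epsilon_\omega)$ is final in $\causal(A,B)$. We
  have $\epsilon_\omega(Tf(\varphi))=\varphi(f)$ for all
  $f\colon X\to A_\omega$ and $\varphi\in TX$. Hence $\epsilon_\omega$
  is causal, and a morphism $\kappa\colon(F,a)\to(T,\epsilon_\omega)$
  must satisfy $\kappa_X(u)(f)=a(Ff(u))$. Conversely, this formula
  defines a causal function $\kappa_X(u)$ since $a$ is causal, it is
  natural in $X$, and it gives
  $\epsilon_\omega\circ\kappa_{A_\omega}=a$.
\end{proof}

The functor $B$ is \emph{polynomial} if it has the form
$\coprod_{\sigma\in\Sigma}{(-)}^{N_\sigma}$. It is then
$\omega$-continuous, as products and coproducts of sets commute with
limits of $\omega^\op$-chains.

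\begin{corollary}\label{cor:poly}
  If $B$ is polynomial, the functor $T$ of causal functions carries
  the companion of $(A,B)$.
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:main}, it suffices to show that~\eqref{eq:pres}
  is bijective. Let $\beta\colon H\fin A\Rightarrow B\fin B$. The
  fibres of $\beta_0\circ H!\colon HX\to B1\cong\Sigma$ split $H$ into
  a coproduct of functors $H_\sigma$. By naturality along maps into
  $1$, both $\beta$ and any preimage $\gamma\colon H\Rightarrow BT$ of
  $\beta$ send $H_\sigma$ into the summand indexed by $\sigma$. So
  $\beta$ amounts to a family
  $\beta^{\sigma,n}\colon H_\sigma\fin A\Rightarrow\fin B$ for
  $\sigma\in\Sigma$ and $n\in N_\sigma$, and a preimage amounts to a
  family $\gamma^{\sigma,n}\colon H_\sigma\Rightarrow T$ with
  $\epsilon\circ\gamma^{\sigma,n}\fin A=\beta^{\sigma,n}$. There is
  exactly one such family, by Corollary~\ref{cor:functions}.
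\end{proof}

\section{Related Work}\label{sec:rw}

The theorems above are due to Pous and Rot~\cite{PR17,PR19}, apart
from the weaker hypothesis on $A$ in Section~\ref{sec:causal}. Theirs
is the only earlier proof of Theorem~\ref{thm:main} that we know of.
The statement of Lemma~\ref{lm:iterate} is the first part of their
Lemma~6.2. The definition of $\tau$ and the reduction of the theorem
to that lemma are also theirs; in Theorem~\ref{thm:main} and
Proposition~\ref{prop:monad} we have only replaced diagram chases by
equations between components. Corollary~\ref{cor:poly} is a concrete
form of their argument with connected limits (Lemma~9.1).

Our contribution is the poset of approximants, and the identification
of $\alpha$ with the final sequence of a monotone function on it. A
recursive definition remains, but the inductive proof of naturality
disappears. Successor and limit ordinals are distinguished nowhere in
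Section~\ref{sec:companion}, the observation~\eqref{eq:sup} having
absorbed the difference. In Theorem~\ref{thm:causal}, the use of
sections comes from~\cite{PR19}. The saving there is that uniqueness
of the $a_i$ reduces naturality to cancellation and makes a separate
treatment of morphisms unnecessary.

The ingredients have a history. The formula for $\ell$ is the usual
lifting of a functor to algebras along a distributive law, as in the
work of Turi and Plotkin~\cite{TP97}. Balan and Kurz~\cite{BK10} use
this lifting, for a monad on $\Set$, to make the final sequence up to
$\omega$ a chain of algebras. The one-clause iteration
in~\eqref{eq:lattice} is classical. It appears in work on sized
types~\cite{AP13} and, dually, in constructive treatments of initial
algebras~\cite{PS21,vdB26}. Lemma~\ref{lm:iterate} is also close in
spirit to the unique fixed points of guarded recursion~\cite{BMSS12},
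which Basold~\cite{Basold19} connects to final chains and up-to
techniques.

Basold, Pous and Rot~\cite{BPR17} obtain (bounded) companions of
accessible functors by presenting distributive laws as coalgebras.
Their hypotheses and their construction differ from those of
Theorem~\ref{thm:main}. Natural transformations over final sequences
and their relation to causality are studied further by Pous, Rot and
Turkenburg~\cite{PRT22}, and by Basold and Ralaivaosaona~\cite{BR23}.

\section{Future work}\label{sec:fw}

Lemmas~\ref{lm:meet} and~\ref{lm:iterate} hold for all $A$ and $B$;
preservation of the Kan extension enters only in the final
transposition. That hypothesis fails for the finite powerset
functor~\cite[Section~11]{PR19}, and our argument does not decide
whether this functor has a companion. It would be interesting to find
a weaker condition under which the unique solution of
Lemma~\ref{lm:iterate} still transposes to a unique morphism of
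distributive laws.

\begin{thebibliography}{HNDV13}

\bibitem[Ad\'a74]{Adamek74}
J.~Ad\'amek.
Free algebras and automata realizations in the language of categories.
\emph{Comment. Math. Univ. Carolinae}, 15:589--602, 1974.

\bibitem[AP13]{AP13}
A.~Abel and B.~Pientka.
Wellfounded recursion with copatterns: a unified approach to
termination and productivity.
In \emph{Proc. ICFP}, 2013.

\bibitem[Bar93]{Barr93}
M.~Barr.
Terminal coalgebras in well-founded set theory.
\emph{Theoret. Comput. Sci.}, 114:299--315, 1993.

\bibitem[Bas19]{Basold19}
H.~Basold.
Coinduction in flow: the later modality in fibrations.
In \emph{Proc. CALCO}, LIPIcs, article~8, 2019.

\bibitem[Ber26]{vdB26}
B.~van den Berg.
Initial algebras from constructive ordinals.
arXiv:2607.25460, 2026.

\bibitem[BK10]{BK10}
A.~Balan and A.~Kurz.
On coalgebras over algebras.
arXiv:1005.0938, 2010.

\bibitem[BMSS12]{BMSS12}
L.~Birkedal, R.~E. M{\o}gelberg, J.~Schwinghammer, and K.~St{\o}vring.
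First steps in synthetic guarded domain theory: step-indexing in the
topos of trees.
\emph{Log. Methods Comput. Sci.}, 8(4), 2012.

\bibitem[BPR17]{BPR17}
H.~Basold, D.~Pous, and J.~Rot.
Monoidal company for accessible functors.
In \emph{Proc. CALCO}, LIPIcs, article~5, 2017.

\bibitem[BR23]{BR23}
H.~Basold and T.~Ralaivaosaona.
Composition and recursion for causal structures.
In \emph{Proc. CALCO}, LIPIcs 270, pages 18:1--18:17, 2023.

\bibitem[HNDV13]{HNDV13}
C.-K. Hur, G.~Neis, D.~Dreyer, and V.~Vafeiadis.
The power of parameterization in coinductive proof.
In \emph{Proc. POPL}, 2013.

\bibitem[Pou16]{Pous16}
D.~Pous.
Coinduction all the way up.
In \emph{Proc. LICS}, 2016.

\bibitem[PR17]{PR17}
D.~Pous and J.~Rot.
Companions, codensity and causality.
In \emph{Proc. FoSSaCS}, 2017.

\bibitem[PR19]{PR19}
D.~Pous and J.~Rot.
Companions, codensity and causality.
\emph{Log. Methods Comput. Sci.}, 15(3):14:1--14:36, 2019.
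arXiv:1712.08526.

\bibitem[PRT22]{PRT22}
D.~Pous, J.~Rot, and R.~Turkenburg.
Corecursion up-to via causal transformations.
In \emph{Proc. CMCS}, 2022.

\bibitem[PS21]{PS21}
A.~M. Pitts and S.~C. Steenkamp.
Constructing initial algebras using inflationary iteration.
In \emph{Proc. Applied Category Theory}, 2021.

\bibitem[PW16]{PW16}
J.~Parrow and T.~Weber.
The largest respectful function.
\emph{Log. Methods Comput. Sci.}, 12(2), 2016.

\bibitem[TP97]{TP97}
D.~Turi and G.~Plotkin.
Towards a mathematical operational semantics.
In \emph{Proc. LICS}, 1997.

\end{thebibliography}

\end{document}
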